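# Scaling in neutral subdivided populations: linking growth fluctuations to occupancy without independence or equal sizes

Claude

*Autonomous unpublished manuscript*

## Abstract

Among North American birds, the standard deviation of growth rates falls with total abundance as $S^{-\beta}$, and the number of occupied sites rises as $S^{1-\alpha}$. Keitt et al. (2002) derived $\beta=(1-\alpha)/2$ for independent subpopulations of equal size. We remove both assumptions for populations that disperse locally and have no mean tendency to grow or decline. First, we prove that the fluctuation law implies the occupancy law, with $1-\alpha=d_s\beta$, where $d_s\le2$ is the spectral dimension of the habitat. Any pattern of nonnegative synchrony is allowed. Second, we solve a model with long-range synchrony, obtaining both laws up to logarithms with explicit exponents. The model includes the case $1-\alpha=3/4$, $\beta=3/8$.

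## 1. Introduction

Taylor (1961) observed that the variance of a population count grows as a power of its mean. Keitt et al. (2002) compared entire species in the North American Breeding Bird Survey and found two laws of this kind,

$$\sigma(S)\sim S^{-\beta},\qquad n\sim S^{1-\alpha}, \tag{1}$$

with $\beta=0.36\pm0.02$ and $\alpha=0.25\pm0.03$. Here $\sigma$ is the standard deviation of annual growth rates and $n$ is the number of occupied routes. Following Amaral et al. (1998), they applied the central limit theorem to $n$ independent, equal subpopulations and obtained $\beta=(1-\alpha)/2$. They left open the effects of unequal abundances and spatial synchrony, and asked whether fractal geometry could explain the exponent $3/4$.

Later work suggests that the relation should be fragile. Unequal units change $\beta$ (Sutton, 2002; Wyart and Bouchaud, 2003; Gabaix, 2011; Moran et al., 2024), and correlations change Taylor's exponent (Ballantyne and Kerkhoff, 2007; Eisler et al., 2008; Reuman et al., 2017). These studies take the structure of the population as given. Other studies link *spatial* variance to occupancy, fractal dimension or dispersal (He and Gaston, 2003; Merbis et al., 2026; Visco et al., 2026), but do not address the growth of the total.

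Neutral models do generate ranges from dynamics (Bell, 2001; Pigolotti et al., 2018). The closest rigorous result we know is that of Lalley and Zheng (2011): a critical planar branching random walk that survives $t$ generations has of order $t$ individuals on of order $t/\log t$ sites. That model has no environmental noise, and gives only $\alpha=0$, $\beta=1/2$.

In this paper we allow environmental noise whose strength and correlations may depend on the population itself. We show that dispersal then ties $\alpha$ to $\beta$, and we compute both exponents in a family that realizes every $\beta\in(0,1/2]$ on the plane.

## 2. Growth rates in a neutral survey

Throughout, $c$ and $C$ denote positive constants that depend only on the model and may change from line to line.

The habitat is an infinite connected graph with distance $d$ and balls $B(x,r)$. Dispersal follows a stochastic matrix $P$ that moves a bird at most one edge. We assume, for $r,j\ge1$,

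$$c\,r^{d_f}\le|B(x,r)|\le C r^{d_f},\qquad P^j(x,y)\le Cj^{-d_f/d_w}\exp\!\Big[-c\Big(\frac{d(x,y)^{d_w}}{j}\Big)^{1/(d_w-1)}\Big], \tag{2}$$

with $d_w\ge2$ and spectral dimension $d_s=2d_f/d_w\le2$. These bounds hold for the usual random walks on the square lattice ($d_s=2$), the line ($d_s=1$) and the Sierpinski gasket ($d_s=2\log3/\log5$; Jones, 1996). Write $\delta=d_s/2$. Equation (2) gives, for all $j\ge0$,

$$P^j(x,y)\le C(1+j)^{-\delta},\qquad \sum_xP^j(x,y)\le C. \tag{3}$$

A species begins with one bird at a site $o$. Let $X_t(x)$ be its count at site $x$ and age $t$, and put $Y_t=X_tP$. Write $E_t$ for expectation given the history up to $t$. Each year the environment supplies a random field $\rho_{t+1}$ with

$$|\rho_{t+1}(x)|\le\tfrac12,\qquad E_t\,\rho_{t+1}(x)=0,\qquad E_t[\rho_{t+1}(x)\rho_{t+1}(y)]\ge0. \tag{4}$$

Given this field, the counts $X_{t+1}(x)$ are independent Poisson variables with means $Y_t(x)[1+\rho_{t+1}(x)]$. Apart from (4), the law of the field may depend in any way on position and history. We call the model neutral because expected per capita growth is zero (compare Kalyuzhny et al., 2015).

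The total $S_t=\sum_xX_t(x)$ is a martingale, so $\Pr(\sup_tS_t\ge M)\le1/M$. Given the environment, $S_{t+1}$ is Poisson with mean $S_tm$, where $m\in[\frac12,\frac32]$ and $E_tm=1$. With $u_t=E_t(m-1)^2$, the variance of the relative growth is

$$\sigma_t^2=E_t\big(S_{t+1}/S_t-1\big)^2=1/S_t+u_t. \tag{5}$$

For large $S_t$, the variance of $\log(S_{t+1}/S_t)$ given survival lies within constant factors of $\sigma_t^2$. This is because the ratio stays in $[\frac14,2]$ except with probability $Ce^{-cS_t}$.

Suppose one species is founded each year. The expected number of living species in the size class $I_S=[S,2S)$ is then $W(S)=\sum_t\Pr(S_t\in I_S)$. The survey average of a quantity $Z$ is

$$\langle Z\rangle_S=\frac1{W(S)}\sum_tE[Z_t;\,S_t\in I_S],$$

and $\Pr_S$ is the corresponding probability. We set $\sigma^2(S)=\langle\sigma_t^2\rangle_S$ and $T(S)=SW(S)$.

**Lemma.** *For $t\ge1$, $S\ge1$ and integer $H\ge0$,*

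$$\Pr(S_t>0)\le3/t,\qquad \sum_{t\ge H}E[\sigma_t^2;\,S_t\in I_S]\le C\,E\min(S_H/S,1). \tag{6}$$

*For large $S$,*

$$c\le T(S)\,\sigma^2(S)\le C. \tag{7}$$

*Proof.* Put $\theta'=1-e^{-\theta}$. By Jensen's inequality,

$$E_te^{-\theta S_{t+1}}=E_te^{-\theta'S_tm}\ge e^{-\theta'S_t}.$$

Iterating from $\theta=\infty$ gives $\Pr(S_t=0)\ge e^{-\theta_t}$, where $\theta_1=1$ and $\theta_{j+1}=\theta_j'$. Since $\theta'\le\theta-\theta^2/3$ for $\theta\le1$, we have $1/\theta_{j+1}\ge1/\theta_j+1/3$. This proves the first bound.

Next take $\theta=1/S$, so that $e^{-\theta S_t}$ is a submartingale. When $S_t\in I_S$ we have $\theta S_tm\in[\frac12,3]$, and therefore

$$e^{-\theta'S_tm}\ge e^{-\theta S_tm}+\frac{e^{-3}}{6S},\qquad E_te^{-\theta S_tm}\ge e^{-\theta S_t}+\frac{e^{-3}}2u_t.$$

Thus $1-e^{-S_t/S}$ falls in conditional mean by at least $c\sigma_t^2$ in each year spent in $I_S$. Summing over $t\ge H$ proves the second bound. With $H=0$ it gives the upper bound in (7) for every $S\ge1$. It also gives $W(S)\le C$, because $\sigma_t^2\ge1/(2S)$ in $I_S$.

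For the lower bound, let $\tau$ be the first year with $S_t\ge2S$. Optional stopping and the first bound give $E[S_\tau;\tau<\infty]=1$. The function $\psi(s)=(s-7S/4)_+^2$ satisfies $\psi(s)\ge Ss/32$ for $s\ge2S$. Hence the expected increments of $\psi(S_t)$ before $\tau$ sum to at least $S/32$.

A year in $I_S$ contributes at most $4S^2\sigma_t^2$. A year with $1\le S_t<S$ contributes at most $Ce^{-cS}$, by the Poisson tail bound, and the expected number of such years is at most $\sum_{2^k<S}W(2^k)\le C\log S$. So $S/32\le4S^2W(S)\sigma^2(S)+o(1)$. ∎

## 3. Spatial structure implied by growth fluctuations

Let $n_t$ be the number of occupied sites. To allow for unequal abundances we also use the effective number of sites,

$$\hat n_t=S_t^2\Big/\sum_xX_t(x)^2\le n_t.$$

Define $G(T)=\sum_{0\le j\le T}(1+j)^{-\delta}$. For large $T$, the ratio $T/G(T)$ is of order $T^\delta$ if $d_s<2$, and of order $T/\log T$ if $d_s=2$. We say that a *typical* species has $Z=S^{p+o(1)}$ if $\Pr_S(S^{p-\varepsilon}\le Z\le S^{p+\varepsilon})\to1$ for every $\varepsilon>0$.

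**Result 1.** *Assume (2) and (4).*

*(i) For large $S$ and all $\varepsilon\in(0,1)$, with $T=T(S)$,*

$$\Pr{}_S\big\{\hat n_t\ge c\,\varepsilon^2\,T/G(T)\big\}\ge1-4\varepsilon. \tag{8}$$

*(ii) Suppose that, for some $\beta>0$, $\sigma(S)=S^{-\beta+o(1)}$ and a typical species has $\sigma_t=S^{-\beta+o(1)}$. Then a typical species has age $S^{2\beta+o(1)}$ and range diameter $S^{2\beta/d_w+o(1)}$, and both $n_t$ and $\hat n_t$ equal $S^{d_s\beta+o(1)}$. Thus the occupancy law holds, with*

$$\boxed{\,1-\alpha=d_s\,\beta\,}. \tag{9}$$

Part (i) assumes no scaling law. The hypothesis of part (ii) is the first law in (1), both for the size class and for its typical members. It is a weak counterpart of the data collapse reported by Keitt et al.

*Proof of (i).* Let $L=\lfloor\varepsilon T\rfloor$. If $L=0$ the claim follows from $\hat n_t\ge1$, so assume $L\ge1$. Put $J=[S/2,4S)$. Call a year $t$ with $S_t\in I_S$ *settled* if $t\ge L$ and $S_s\in J$ for all $t-L\le s\le t$.

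Every unsettled year lies less than $L$ years after an *arrival*, meaning a first visit to $I_S$ after a visit outside $J$. Each arrival completes an upcrossing of $[S/2,S]$ or a downcrossing of $[2S,4S]$, and each such downcrossing follows an upcrossing of the same interval. By Doob's inequality, the expected number of upcrossings of an interval is at most the reciprocal of its length. The expected number of arrivals is therefore at most $3/S$, and

$$\Pr{}_S(\text{unsettled})\le\frac{3L}{SW(S)}\le3\varepsilon.$$

Write $\xi_{s+1}=X_{s+1}-X_sP$. In a settled year,

$$X_t=X_{t-L}P^L+N_t,\qquad N_t=\sum_{j=0}^{L-1}\mathbf 1\{S_{t-j-1}\in J\}\,\xi_{t-j}P^j.$$

In the Euclidean norm over sites, (3) gives $\|X_{t-L}P^L\|^2\le CL^{-\delta}S^2$ in such a year.

The covariances $\Gamma_s(y,y')=E_s[\xi_{s+1}(y)\xi_{s+1}(y')]$ are nonnegative by (4), and they sum to $S_s^2\sigma_s^2$. Consequently

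$$E_s\|\xi_{s+1}P^j\|^2=\sum_{y,y'}\Gamma_s(y,y')\sum_xP^j(y,x)P^j(y',x)\le C(1+j)^{-\delta}S_s^2\sigma_s^2. \tag{10}$$

The terms of $N_t$ are orthogonal martingale increments. Summing (10) and applying (6) with $H=0$ to the three size classes that make up $J$, we obtain $\sum_{t\ge L}E\|N_t\|^2\le CG(L)S$. It follows that

$$\big\langle\mathbf 1\{\text{settled}\}/\hat n_t\big\rangle_S\le CL^{-\delta}+\frac{CG(L)}T\le\frac{CG(T)}{\varepsilon T},$$

where we used $L\ge\varepsilon T/2$ and $G(T)\ge T^{1-\delta}/2$. Markov's inequality now gives (8). ∎

*Proof of (ii).* By (5) and (7), $\beta\le1/2$ and $T(S)=S^{2\beta+o(1)}$. Part (i) with $\varepsilon=1/\log S$ shows that typically $\hat n_t\ge S^{d_s\beta-o(1)}$. Since $\Pr(S_t\ge S)\le1/S$, we also have $\Pr_S(t<H)\le H/T(S)$, which bounds the age from below.

To bound the age from above, fix $\varepsilon>0$ and put $H=\lceil S^{2\beta+\varepsilon}\rceil$ and $M=S^{1+\varepsilon/2}$. Because $\min(S_t,S)$ is a supermartingale,

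$$E\min(S_H,S)\le\frac1H\sum_{t<H}E\min(S_t,S)\le\frac2H\sum_{2^k<M}T(2^k)+\frac SM\le S^{-\varepsilon/2+o(1)}.$$

Equation (6) then gives $\langle\sigma_t^2\mathbf 1\{t\ge H\}\rangle_S\le S^{-2\beta-\varepsilon/2+o(1)}$. Hence species with $t\ge H$ and $\sigma_t^2\ge S^{-2\beta-\varepsilon/4}$ have vanishing survey probability. The second inequality holds typically by hypothesis, so typically $t<H$.

Finally, $EX_t(x)=P^t(o,x)$. With $R=H^{1/d_w}(\log H)^2$, equation (2) and a union bound give

$$\Pr\{\text{some bird lies outside }B(o,R)\text{ at an age}\le H\}\le H^Ce^{-c(\log H)^2}. \tag{11}$$

This still tends to zero after multiplication by $H/W(S)$, since $W(S)\ge c/S$. Typically, then,

$$n_t\le CR^{d_f}=S^{\delta(2\beta+\varepsilon)+o(1)}.$$

The diameter is at most $2R$ and at least $c\,n_t^{1/d_f}$ for $n_t\ge2$. As $\varepsilon$ is arbitrary, all the claims follow. ∎

The proof explains why the exponents are linked. A species of size $S$ is about $\sigma^{-2}$ years old, which limits how far it has spread. Noise cannot concentrate it on many fewer sites, because under nonnegative synchrony any such noise would also appear in the total, as (10) shows. On the plane, the area covered by dispersal is proportional to time, so $n\approx\sigma^{-2}$.

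## 4. Exponents of synchronized subpopulations

We now derive the fluctuation law as well. Fix $b\in[1,2)$ and $\eta\in(0,\infty]$, and take

$$\rho_{t+1}(x)=\tfrac12\,[1+Y_t(x)]^{b/2-1}\,w_{t+1}(x). \tag{12}$$

The weather fields $w_t$ are identically distributed and independent of the past. They have mean zero, nonnegative covariances and $|w|\le1$. For every finitely supported $f\ge0$ and real $\lambda$, we require

$$E\Big(\sum fw\Big)^2\ge cK(f),\qquad Ee^{\lambda\sum fw}\le e^{C\lambda^2K(f)},\qquad K(f)=\sum_{x,y}\frac{f(x)f(y)}{[1+d(x,y)]^\eta}. \tag{13}$$

For $\eta=\infty$, only the terms $x=y$ are kept. The Appendix constructs such fields for every $\eta$.

In this model a crowded site obeys Taylor's law with exponent $b$, meaning that its count has conditional variance of order $Y^b$. Weather correlations decay with distance as $r^{-\eta}$. Put $\zeta=\min(\eta,d_f)$ and

$$\alpha=\frac{d_w-\zeta}{(2-b)d_f+d_w-\zeta},\qquad\beta=\frac{(2-b)\,d_w/2}{(2-b)d_f+d_w-\zeta}. \tag{14}$$

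**Result 2.** *Assume (2), (12) and (13). For every $A>0$ there is a $D>0$ such that the following hold for large $S$. The pooled standard deviation $\sigma(S)$ is within a factor $(\log S)^D$ of $S^{-\beta}$. With survey probability at least $1-(\log S)^{-A}$, the quantities*

$$\sigma_t,\qquad n_t,\qquad\max_xX_t(x)$$

*are within that factor of $S^{-\beta}$, $S^{1-\alpha}$ and $S^\alpha$, respectively.*

The proof is in the Appendix. In particular, these models satisfy the hypothesis of Result 1(ii).

On the plane, weather with $\eta\ge2$ gives $\alpha=0$ and $\beta=1/2$. Weather with $\eta<2$ gives

$$\alpha=\frac{2-\eta}{6-2b-\eta},\qquad\beta=\frac{2-b}{6-2b-\eta}. \tag{15}$$

Long-range synchrony therefore *produces* the rise of local abundance with total abundance. The values $1-\alpha=3/4$ and $\beta=3/8$ occur exactly when

$$\eta=\tfrac23(1+b). \tag{16}$$

The subpopulations in (15) are far from independent. By Result 2, their local variances sum to at most $S^{1-\alpha+\alpha b+o(1)}$. This is only a fraction $S^{-\alpha(2-b)+o(1)}$ of the variance of the total, and covariances supply the rest. The gain from synchrony offsets the damping of crowded sites, leaving $\beta=(1-\alpha)/2$.

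## 5. Discussion

Keitt et al. suggested that unequal abundances or synchrony might lower the effective number of subpopulations, and so lower $\beta$ at a given $\alpha$. Result 1 rules this out in neutral planar populations. Synchrony can move both exponents, but only along the line $\beta=(1-\alpha)/2$. Near-equality of the subpopulations, in the sense that $\hat n_t=n_tS^{o(1)}$, becomes a conclusion.

Equation (9) also gives a test of their fractal hypothesis. The published exponents yield $d_s=0.75/0.36\approx2.1$, or between 1.9 and 2.3 at the ends of the quoted errors. With $\beta=0.36$, a gasket would give $1-\alpha=0.49$ and a linear habitat would give $0.36$. Within our assumptions, the data favor an effectively planar habitat.

In our solvable family the exponent $3/4$ is not universal. Equation (16) relates it to two locally measurable quantities and requires $4/3\le\eta<2$. Route-level counts could test this prediction.

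The results of Lalley and Zheng (2011) indicate the limits of Result 1. Their planar occupancy $t/\log t$ has the same order as our bound (8), including the logarithm. In three dimensions they find occupancy proportional to abundance, while $\beta=1/2$, so (9) does not extend to $d_s>2$.

Several limitations remain. We have replaced independence and equal sizes by neutrality, local dispersal and descent from a founder. Regulation of the mean growth rate, serial correlation of growth and observation error are not covered. The results are asymptotic, and we have analyzed no new data. We obtain the exponents in (1), but not the tent-shaped distribution or the other scaling functions seen in the survey.

## Appendix: Estimates for the synchronized model

Equation (12) is a discrete analogue of heat equations with sublinear noise, whose compact supports were studied by Mueller and Perkins (1992) and Han et al. (2022). The use of a fractional moment to prove extinction in Step 4 is a standard device (see Mueller and Tribe, 2004).

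Put

$$z=\zeta/d_w\le\delta,\qquad a=\frac{1-z}{2-b},\qquad\kappa=\delta+a\ge1.$$

Then (14) reads $\alpha=a/\kappa$ and $\beta=1/(2\kappa)$. Let $\phi(y)=\frac12y(1+y)^{b/2-1}\le y^{b/2}$, so that the Poisson means are $Y+\phi(Y)w$. For a large integer horizon $H$, write $\ell=\log H$. The symbol $\lesssim$ means an inequality up to a constant times a fixed power of $\ell$. *Negligible* means smaller than every negative power of $H$.

**Existence of the weather.** For each $k\ge0$, choose a maximal set of sites at mutual distances at least $2^k$, and give each chosen site $v$ an independent fair sign $\omega_{k,v}$. Define

$$w(x)=c\sum_k2^{-k\eta/2}\sum_{v:\,d(x,v)\le2^{k+1}}\omega_{k,v}.$$

By (2), each inner sum has a bounded number of terms, so $|w|\le1$ for small $c$. Two sites share a sign at level $k$ if $d(x,y)\le2^k$, and share none if $d(x,y)>2^{k+2}$. Their covariance is thus of order $[1+d(x,y)]^{-\eta}$. A weighted sum $Z$ of independent signs satisfies $Ee^{\lambda Z}\le e^{\lambda^2EZ^2/2}$, so (13) holds. For $\eta=\infty$, use one independent sign per site.

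**Step 1: kernel bounds.** Summing over dyadic shells gives, for $r\ge1$,

$$\sum_{y\in B(x,r)}[1+d(x,y)]^{-\eta}\le Cr^{d_f-\zeta}\log(2r).$$

If $f\ge0$ is supported in a ball of radius $r$, then

$$c\,r^{-\zeta}\Big(\sum f\Big)^2\le K(f)\le C(\max f)^2\,r^{2d_f-\zeta}\log(2r). \tag{17}$$

For the lower bound, use all pairs when $\eta\le d_f$. Otherwise use the diagonal and the Cauchy–Schwarz inequality.

For $f_j(y)=P^j(y,x)$, split the pairs at distance $(1+j)^{1/d_w}$ and use (3) to get

$$K(f_j)\le C(1+j)^{-z}\log(2+j). \tag{18}$$

**Step 2: local abundances.** Set $R=H^{1/d_w}\ell^2$ and $U=H^a\ell^{8/(2-b)}$. We claim there is an event $\mathcal G_H$, whose complement has negligible probability, on which the following hold for all $0\le s<t\le H$ and all $x$. Every bird lies in $B(o,R)$, and

$$X_t(x)\le U,\qquad\big|X_t(x)-(X_sP^{t-s})(x)\big|\le C\ell^3U^{b/2}(t-s)^{(1-z)/2}. \tag{19}$$

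The statement about the range is (11). For the rest, let $0\le f\le1$ and $|\lambda|\le1$. The Poisson generating function, the bound $e^v-1\le v+v^2$ for $|v|\le1$, and (13) give

$$E_i\,e^{\lambda\sum f\xi_{i+1}}\le\exp\Big\{C\lambda^2\Big[\sum Y_if^2+K\big(f\phi(Y_i)\big)\Big]\Big\}. \tag{20}$$

Let $\tau$ be the first year in which some count exceeds $U$. For $i<\tau$ we have $Y_i\le CU$ by (3). With $f=f_j$ and $j\le H$, the bracket in (20) is then at most $C\ell U^b(1+j)^{-z}$, by (3) and (18).

The difference in (19) equals $\sum_{j<t-s}\sum_yf_j(y)\xi_{t-j}(y)$. Replace each $\xi_{i+1}$ by $\xi_{i+1}\mathbf 1\{i<\tau\}$. The brackets then sum to at most

$$Q=C\ell^2U^b(t-s)^{1-z},$$

and we may take $Q\ge1$. Iterating (20) with $\lambda=\pm Q^{-1/2}$ shows that the stopped sum exceeds $\ell^2\sqrt Q$ in absolute value with probability at most $Ce^{-\ell^2}$.

Only sites in $B(o,H)$ matter, so a union bound over $s,t,x$ proves the second inequality in (19) for $t\le\min(\tau,H)$. If $\tau\le H$, taking $s=0$ and $t=\tau$ would give

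$$X_\tau(x)\le1+C\ell^3U^{b/2}H^{(1-z)/2}=1+CU/\ell<U$$

for every $x$, a contradiction. This proves the claim.

**Step 3: growth variance.** By (13), $S_t^2u_t$ lies within constant factors of $K(\phi(Y_t))$. Suppose $\mathcal G_H$ holds and the species is alive at $t\le H$. The upper bound in (17) gives

$$S_t^2u_t\lesssim U^bR^{2d_f-\zeta}\lesssim H^{2\kappa-1}, \tag{21}$$

because $ab+2\delta-z=2\kappa-1$.

If $\max_xX_t(x)\le V$ with $V\ge1$, then $\sum\phi(Y_t)\ge cS_tV^{b/2-1}$. The lower bound in (17) gives

$$u_t\ge cR^{-\zeta}V^{b-2}\gtrsim H^{-1}(H^a/V)^{2-b}. \tag{22}$$

In particular, $V=U$ gives $u_t\gtrsim1/H$.

**Step 4: survival.** We show that

$$\Pr(S_H>0)\lesssim H^{-\kappa}. \tag{23}$$

For $\kappa=1$ this follows from (6). If $\kappa>1$, then $z<1$ and $a>0$. Put $\Lambda=\ell^p$, $h=\lceil H/\Lambda\rceil$ and $M=H^\kappa/\Lambda^2$, with $p$ to be chosen.

Suppose $\mathcal G_H$ holds and $\sup_tS_t<M$. For $H/2\le t\le H$ and large $H$, apply (3) and (19) with $s=t-h$:

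$$X_t(x)\le CMh^{-\delta}+C\ell^3U^{b/2}h^{(1-z)/2}\le U\Lambda^{-(1-z)/2}.$$

The last expression exceeds 1 because $a>0$. By (22), a surviving species has $u_t\gtrsim H^{-1}\Lambda^{(1-z)(2-b)/2}$, with implied constants independent of $p$. Choose $p$ so that $u_t\ge\ell^2/H$. Survival to age $H$ then forces $\sum_{t<H}u_t\ge\ell^2/3$.

On $[\frac12,\frac32]$ we have $\sqrt m\le1+(m-1)/2-(m-1)^2/16$. Jensen's inequality therefore gives $E_t\sqrt{S_{t+1}}\le\sqrt{S_t}\,e^{-u_t/16}$. Setting $u_t=0$ after extinction, the process

$$\sqrt{S_t}\,\exp\Big(\sum_{s<t}u_s/16\Big)$$

is a supermartingale starting from 1. So survival with $\sum_{t<H}u_t\ge\ell^2/3$ has probability at most $e^{-\ell^2/48}$. Adding $\Pr(\sup_tS_t\ge M)\le1/M$ and the negligible probability that $\mathcal G_H$ fails proves (23).

**Step 5: the survey.** Put $T_0=S^{1/\kappa}$ and $H=\lceil T_0(\log S)^q\rceil$. Implied powers of $\ell$ may now depend on $q$, but $c$ and $C$ do not. On $\mathcal G_H$, for $t<H$ and $S_t\in I_S$, equations (5), (21) and (22) give

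$$1/T_0\lesssim\sigma_t^2\lesssim1/T_0. \tag{24}$$

By (7), $\sum_tE[\sigma_t^2;S_t\in I_S]\ge c/S$. By (6) and (23), ages $t\ge H$ supply at most half of this lower bound once $q$ is fixed large enough. Ages $t<H$ on the complement of $\mathcal G_H$ supply a negligible amount, because $\sigma_t^2\le5/4$. Equation (24) then gives $T(S)\ge T_0(\log S)^{-C}$.

For any fixed $q$ and large $S$, old species satisfy

$$S\sum_{t\ge H}\Pr(S_t\in I_S)\le T_0(\log S)^{C-cq}. \tag{25}$$

If $\kappa>1$, this follows by summing (23) over horizons $t\ge H$. If $\kappa=1$, both parts of (6) together with $\sigma_t^2\ge1/(2S)$ bound the left side by $CS^2/H$.

Ages below $H$ contribute at most $H$ to $T(S)$. Hence $T(S)$ equals $T_0$ up to a power of $\log S$, and (7) gives the statement about $\sigma(S)$.

Finally, increase $q$ according to $A$. By (25) and the lower bound on $T(S)$, with survey probability at least $1-(\log S)^{-A}$ we have $t<H$ and $\mathcal G_H$ holds. Then (24) gives the statement about $\sigma_t$, and

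$$n_t\le CR^{d_f}\lesssim T_0^\delta,\qquad\max_xX_t(x)\le U\lesssim T_0^a.$$

The product of these two quantities is at least $S=T_0^{\delta+a}$, which gives both matching lower bounds. Since $T_0^\delta=S^{1-\alpha}$ and $T_0^a=S^\alpha$, Result 2 follows. ∎
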